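\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ds}{\mathrm{D}}
\newcommand{\fd}{\phi_{\ds}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\NE}{ne}
\DeclareMathOperator{\SE}{se}
\DeclareMathOperator{\evac}{evac}

\title{Short proofs of two theorems on fillings of skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jel\'{\i}nek and Karpilovskij proved two theorems on diagonal patterns in fillings of skew shapes.
The first gives a bijection on the integer fillings of a $\ds$-free skew shape that turns the length
of the longest south-east chain into the length of the longest north-east chain. We prove it by a
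direct induction that uses only textbook properties of the RSK correspondence. Our bijection also
keeps every row sum and column sum in place.

The second concerns binary fillings of an arbitrary skew shape that avoid a chain of length~2. We
prove it from first principles, by looking at the lexicographically largest and smallest integer
fillings with given row and column sums.
\end{abstract}

\section{Introduction}

Fillings of shapes are a standard tool for comparing classes of pattern-avoiding permutations. The
basic example is the theorem of Backelin, West and Xin~\cite{BWX} that a Ferrers shape has as many
transversals avoiding the increasing pattern $\iota_k$ as transversals avoiding the decreasing
pattern~$\delta_k$. Krattenthaler~\cite{Kra} extended this to integer fillings, and Rubey~\cite{Rub}
went on to moon polyominoes. Khoroshkin~\cite{Kho} has recently rederived the Ferrers case from
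Gr\"obner degenerations of matrix Schubert varieties.

For skew shapes the symmetry can fail, and Jel\'{\i}nek and Karpilovskij~\cite{JK} obtained two main
results in this setting. The first says that the symmetry survives if the shape avoids the shape
$\ds$ of Figure~\ref{fig-D}. Their proof decomposes the shape into an alternating sequence of Ferrers
shapes, pads each piece with auxiliary cells, and transforms it by two applications of Rubey's theorem
on moon polyominoes. The second says that in any skew shape, the binary fillings avoiding $\delta_2$
are equinumerous with those avoiding both $\iota_2$ and the pattern $\fd$ of Figure~\ref{fig-D}. Their
proof passes through the shape one cell at a time, and each step is a bijection defined in five cases
and verified by a long case analysis.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\foreach \s in {0,6}{
  \foreach \x/\y in {0/0,1/0,0/1,1/1,2/1,1/2,2/2}{\draw (\x+\s,\y) rectangle +(1,1);}}
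\foreach \x/\y in {0/0,1/2,2/1}{\node at (\x+6.5,\y+0.5) {$\times$};}
\end{tikzpicture}
\caption{Left: $\ds$. Right: $\fd$, with crosses marking the 1-cells.}\label{fig-D}
\end{figure}

We give short proofs of both results. For the first, we remove one rectangle from the top-right end
of the shape and apply induction. The only operations needed are the mirror image and one involution
on rectangles, which we call the flip. Neither the Ferrers decomposition nor any earlier theorem on
Ferrers shapes or moon polyominoes is used. For the second, we show that each of the two avoidance
conditions selects exactly one \emph{integer} filling with given row and column sums, and then pass
to supports.

Several ingredients have precedents. Changing one RSK tableau of a rectangle while fixing the other is
the idea behind Rubey's work~\cite{Rub}, where the change is promotion; see also Johnson and
Liu~\cite{JL}. Our flip uses evacuation instead. It is the analogue, for strict chains, of an argument
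of Dauvergne~\cite[Section~1]{Dau} in last passage percolation, and its name comes from a related
symmetry due to Galashin~\cite{Gal}. The need to reverse a profile where two pieces are glued already
appears in~\cite{JK}. Our induction resembles the elimination of twins and pendant vertices in
distance-hereditary graphs~\cite{BM}. In the second proof, taking lexicographic extremes is the usual
Gr\"obner basis argument for toric ideals~\cite{Stu}, and the passage to supports is the
Stanley--Reisner argument, which appears in the context of fillings in~\cite{Kra,Rub}. For
transversals, our Lemma~\ref{lem-unique} is due to Jel\'{\i}nek~\cite{Jel} and to Burstein and
Pantone~\cite{BP}.

\section{Preliminaries}

\paragraph{Shapes.}
A \emph{shape} is a finite set of cells $(i,j)\in\mathbb{Z}^2$. The column index $i$ grows to the right
and the row index $j$ grows upwards. A \emph{rectangle} is a product of two intervals of integers. A
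\emph{skew shape} is a difference $F_1\setminus F_2$ of two top-left justified Ferrers shapes with a
common top-left corner. Within the quadrant at that corner, $F_1$ is closed under moving up or left,
and the complement of $F_2$ is closed under moving down or right. This gives the following well-known
property.

\begin{observation}\label{obs-skew}
If a skew shape contains $(i,j')$ and $(i',j)$, where $i\le i'$ and $j\le j'$, then it contains the
rectangle $[i,i']\times[j,j']$. In particular, its rows and columns are intervals.
\end{observation}

We use nothing else about skew shapes, so this property may be taken as their definition. It is
preserved by deleting the top row and by the reflection $(i,j)\mapsto(j,i)$.

\paragraph{Fillings of shapes.}
A \emph{filling} $\phi$ of a shape $S$ puts a nonnegative integer in each cell, and $\phi|_X$ denotes
its restriction to $X\subseteq S$. A filling is \emph{binary} if all its entries are 0 or~1. The
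\emph{support} of $\phi$ is the binary filling obtained by changing each nonzero entry to~1. A
\emph{matrix} is a filling of a rectangle.

\paragraph{Containment of shapes and fillings.}
Let $T\subseteq[1,k]^2$ be a shape. An \emph{occurrence} of $T$ in $S$ consists of columns
$c_1<\dots<c_k$ and rows $r_1<\dots<r_k$ such that $(c_i,r_j)\in S$ exactly when $(i,j)\in T$. A
filling of $S$ \emph{contains} a binary filling $\pi$ of $T$ if some occurrence of $T$ places every
1-cell of $\pi$ on a nonzero entry. Otherwise it \emph{avoids}~$\pi$.

The shape $\ds$ is the square $[1,3]^2$ without the cells $(1,3)$ and $(3,1)$, and $\fd$ is its binary
filling with 1-cells $(1,1)$, $(2,3)$ and $(3,2)$. A shape with no occurrence of $\ds$ is
\emph{$\ds$-free}. The patterns $\iota_k$ and $\delta_k$ are the binary fillings of $[1,k]^2$ with
1-cells $(i,i)$ and $(i,k+1-i)$, respectively, for $1\le i\le k$.

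A \emph{NE-chain} in a filling of $S$ is a sequence of nonzero cells, each strictly above and strictly
to the right of the previous one, that lie in a common rectangle contained in~$S$. An \emph{SE-chain}
is defined in the same way with `below' in place of `above'. Let $\NE(\phi)$ and $\SE(\phi)$ be the
greatest lengths of such chains. By Observation~\ref{obs-skew}, a filling $\phi$ of a skew shape avoids
$\iota_k$ if and only if $\NE(\phi)<k$, and it avoids $\delta_k$ if and only if $\SE(\phi)<k$.

\paragraph{Results.}
The first theorem implies \cite[Theorem~2.2]{JK}, in which the row sums and column sums are only
required to be preserved up to a permutation.

\begin{theorem}\label{thm-one}
Let $S$ be a $\ds$-free skew shape. There is a bijection $\Theta$ from the set of fillings of $S$ onto
itself such that, for every filling $\phi$,
\begin{itemize}
\item $\NE(\Theta\phi)=\SE(\phi)$; that is, for every $k\ge1$, $\phi$ avoids $\delta_k$ if and only if
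$\Theta\phi$ avoids~$\iota_k$;
\item each row and each column has the same sum in $\Theta\phi$ as in~$\phi$.
\end{itemize}
\end{theorem}

The second theorem is \cite[Theorem~2.6]{JK}.

\begin{theorem}\label{thm-two}
Let $S$ be any skew shape. There is a bijection from the binary fillings of $S$ avoiding $\delta_2$ to
the binary fillings of $S$ avoiding both $\iota_2$ and $\fd$, which preserves the number of 1-cells in
each row.
\end{theorem}

The two proofs, given in Sections~\ref{sec-one} and~\ref{sec-two}, are independent of each other.

\section{Proof of Theorem~\ref{thm-one}}\label{sec-one}

\subsection{The corner of a $\ds$-free skew shape}

A \emph{column band} of $S$ is a nonempty rectangle that is a union of whole columns of~$S$. A
\emph{row band} is defined likewise, and a \emph{band} is either of the two. Every nonempty row or
column of a skew shape is a band.

\begin{lemma}\label{lem-corner}
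Let $S$ be a nonempty $\ds$-free skew shape. Let $(a,h)$ be the leftmost cell of its top row, and let
$(g,b)$ be the lowest cell of its rightmost column. Then $R=[a,g]\times[b,h]$ is a band of~$S$.
\end{lemma}
\begin{proof}
Observation~\ref{obs-skew} gives $R\subseteq S$. If $R$ is neither a column band nor a row band, then
$S$ has a cell $(x,y)$ with $a\le x\le g$ and $y<b$, and a cell $(x',y')$ with $x'<a$ and
$b\le y'\le h$. By the choice of $a$ and $b$, the cells $(x',h)$ and $(g,y)$ are not in $S$, so
$y'<h$ and $x<g$. Now $S$ contains $[x',x]\times[y,y']$ by Observation~\ref{obs-skew}, and it contains
$[x,g]\times[y',h]\subseteq R$. Thus the columns $x'<x<g$ and the rows $y<y'<h$ form an occurrence
of~$\ds$, a contradiction.
\end{proof}

\subsection{Flipping a matrix}

For a matrix $M$ and an interval $J$ of its columns, let $M_J$ be the submatrix formed by these
columns. The \emph{column profile} of $M$ records, for every $J$, the number $\NE(M_J)$ and the sum of
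the entries of~$M_J$. The \emph{row profile} records the same data for intervals of rows. Let $\bar J$
be the image of $J$ under the left-right reflection of~$M$. To \emph{reverse} a column profile is to
exchange the data of $J$ and $\bar J$ for all~$J$.

\begin{observation}\label{obs-cut}
If a matrix is cut into blocks by horizontal lines, its column profile is determined by the column
profiles of the blocks. The same holds for vertical lines and row profiles.
\end{observation}

Indeed, let $M^1,\dots,M^t$ be the blocks from bottom to top. Then $\NE(M_J)$ is the maximum of
$\sum_s\NE(M^s_{J_s})$ over all ways of cutting $J$, from left to right, into possibly empty intervals
$J_1,\dots,J_t$. The sums of entries simply add up.

We now recall the RSK correspondence. For a word $\omega$, let $P(\omega)$ be the semistandard tableau
obtained from $\omega$ by row insertion. Let $M$ be a matrix with $m$ rows and with columns
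$1,\dots,n$. Its \emph{word} is obtained by reading the rows from top to bottom, each from left to
right, and writing the letter $i$ exactly $e$ times for an entry $e$ in column~$i$. Let $P(M)$ be the
insertion tableau of this word, and put $Q(M)=P(M^{\mathsf T})$, where $M^{\mathsf T}$ is the usual
matrix transpose. The following classical facts, due to Schensted, Knuth and Sch\"utzenberger, are the
only outside results we need.

\begin{theorem}[see {\cite[Chapters 2--4 and Appendix A.1]{Ful}}]\label{thm-rsk}
\leavevmode
\begin{enumerate}
\item[(a)] The map $M\mapsto(P(M),Q(M))$ is a bijection from the nonnegative integer $m\times n$
matrices to the pairs of semistandard tableaux of equal shape, with entries in $[1,n]$ and $[1,m]$
respectively.
\item[(b)] The tableau $P(\omega)$ has the same multiset of letters as $\omega$, and its number of rows
is the greatest length of a strictly decreasing subsequence of~$\omega$.
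\item[(c)] If two words have the same insertion tableau, this remains true after erasing from both all
letters outside a given interval.
\item[(d)] There is a shape-preserving involution $\evac$ on the semistandard tableaux with entries in
$[1,n]$ such that rotating $M$ by $180^\circ$ changes $P(M)$ into $\evac P(M)$.
\end{enumerate}
\end{theorem}

By (a) and (d), there is a unique matrix $M^*$ of the same size as $M$ with
\[
P(M^*)=\evac P(M)\qquad\text{and}\qquad Q(M^*)=Q(M),
\]
and $M\mapsto M^*$ is an involution. We call it the \emph{flip}.

\begin{lemma}\label{lem-flip}
The flip preserves the row profile and reverses the column profile.
\end{lemma}
\begin{proof}
Erasing the letters outside $J$ from the word of $M$ leaves the word of~$M_J$. The strictly decreasing
subsequences of that word are the NE-chains of $M_J$, read backwards. So by (b) and (c), $P(M)$
determines the column profile of~$M$. Transposition takes NE-chains to NE-chains, so $Q(M)$ determines
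the row profile. Hence $M^*$ has the row profile of $M$ and, by (d), the column profile of $M$ rotated
by~$180^\circ$. This rotation also takes NE-chains to NE-chains, so it reverses the column profile.
\end{proof}

To \emph{flip a column band} $X$ in a filling $\phi$ of a skew shape is to replace $\phi|_X$ by
$(\phi|_X)^*$ and leave the other entries alone.

\begin{lemma}\label{lem-band}
Flipping a column band preserves $\NE(\phi)$ and the row profile of every row band.
\end{lemma}
\begin{proof}
Let $X$ be the column band. Let $Y$ be a rectangle that cannot be widened inside the shape, such as a
row band or a maximal rectangle. Suppose that $Y$ meets~$X$. Since $X$ consists of whole columns, every
row of $Y$ meets~$X$. Since $Y$ cannot be widened, $X\cap Y$ consists of whole rows of~$X$. The flip
therefore preserves the row profile of $X\cap Y$ by Lemma~\ref{lem-flip}, and hence that of $Y$ by
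Observation~\ref{obs-cut}. If $Y$ misses $X$, its entries do not change at all. Finally, $\NE(\phi)$ is
the maximum of $\NE(\phi|_Y)$ over the maximal rectangles~$Y$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
By induction on the number of cells of $S$, we construct a bijection $\Theta$ such that
\begin{enumerate}
\item[(i)] $\NE(\Theta\phi)=\SE(\phi)$;
\item[(ii)] for every band $X$ of $S$, we have $\NE((\Theta\phi)|_X)=\SE(\phi|_X)$, and the entries of
$\Theta\phi$ and of $\phi$ in $X$ have the same sum.
\end{enumerate}
This suffices, because single rows and columns are bands.

The empty shape is trivial. Otherwise, let $R$ be the band from Lemma~\ref{lem-corner}. The reflection
$(i,j)\mapsto(j,i)$ preserves $\ds$ and both kinds of chains, so we may assume that $R$ is a column
band. Let $B$ be the union of the rows of $S$ that lie entirely in~$R$. If a row of $R$ continues to
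the left of $R$, then so do all lower rows of $R$, by Observation~\ref{obs-skew}. Thus $B$ consists of
one or more of the topmost rows of~$S$. Put
\[
S'=S\setminus B\qquad\text{and}\qquad A=R\setminus B;
\]
see Figure~\ref{fig-ind}. Then $S'$ is a smaller $\ds$-free skew shape, and $A$ is either empty or a
column band of~$S'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\fill[gray!20] (5,3) rectangle (8,7);
\draw[thick] (0,0)--(3,0)--(3,1)--(4,1)--(4,2)--(5,2)--(5,3)--(8,3)--(8,7)--(5,7)--(5,5)--(0,5)--cycle;
\draw[dashed] (5,3)--(5,5);
\draw[thick] (5,5)--(8,5);
\node at (6.5,4) {$A$};
\node at (6.5,6) {$B$};
\node at (2.2,3) {$S'\setminus A$};
\end{tikzpicture}
\caption{The induction step. The column band $R=A\cup B$ is shaded.}\label{fig-ind}
\end{figure}

Given a filling $\phi$ of $S$, perform the following three steps.
\begin{enumerate}
\item Apply to $\phi|_{S'}$ the bijection for $S'$ given by induction.
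\item Flip the band $A$ of $S'$, if it is nonempty, and replace the filling of $B$ by its left-right
mirror image. Call the resulting filling~$\psi$.
\item Flip the band $R$ of~$S$. The result is $\Theta\phi$.
\end{enumerate}
Each step is a bijection. We check (ii) and then~(i).

\emph{Column bands.} The columns of $R$ are the only ones that reach the top row, so a column band of
$S$ either misses $R$ or lies in~$R$. If it misses $R$, it is a band of $S'$ that only step~1 changes,
and (ii) holds by induction.

For bands in $R$, let $N$ be the left-right mirror image of~$\phi|_R$. For an interval $J$ of columns
of $R$, write $R_J$ and $A_J$ for the parts of $R$ and $A$ in these columns. If $A$ is nonempty, then
$A_{\bar J}$ is a band of $S'$, so Lemma~\ref{lem-flip} and induction give
\[
\NE(\psi|_{A_J})=\SE(\phi|_{A_{\bar J}})=\NE(N|_{A_J}).
\]
The sums of these three matrices agree for the same reasons. So $\psi$ and $N$ have the same column
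profile on~$A$. On $B$ they coincide. By Observation~\ref{obs-cut}, they have the same column profile
on~$R$. Step~3 reverses this profile, and so
\[
\NE((\Theta\phi)|_{R_J})=\NE(\psi|_{R_{\bar J}})=\NE(N|_{R_{\bar J}})=\SE(\phi|_{R_J}),
\]
again with equal sums. This is (ii) for the band~$R_J$.

\emph{Row bands.} By Lemma~\ref{lem-band}, it is enough to check (ii) with $\psi$ in place
of~$\Theta\phi$. All rows of a row band occupy the same columns, so a row band $X$ of $S$ lies either
in $B$ or in~$S'$. In the first case, $\psi|_X$ is the mirror image of~$\phi|_X$. In the second case,
(ii) holds after step~1 by induction, and step~2 preserves it by Lemma~\ref{lem-band}.

\emph{The whole shape.} A rectangle in $S$ that meets $B$ uses only columns of~$R$. Hence every
rectangle in $S$ lies in $S'$ or in~$R$. We have $\NE(\psi|_{S'})=\SE(\phi|_{S'})$ by induction and
Lemma~\ref{lem-band}, and we saw above that $\NE(\psi|_R)=\SE(\phi|_R)$. Applying Lemma~\ref{lem-band}
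to step~3, we conclude that
\[
\NE(\Theta\phi)=\NE(\psi)=\max\{\NE(\psi|_{S'}),\NE(\psi|_R)\}
=\max\{\SE(\phi|_{S'}),\SE(\phi|_R)\}=\SE(\phi).\qedhere
\]
\end{proof}

\section{Fillings avoiding a chain of length 2}\label{sec-two}

Let $S$ be any skew shape. Order its cells row by row from the bottom, and from left to right within a
row. For fillings of $S$, write $\phi>\psi$ if $\phi$ has the larger entry in the first cell where they
differ. Call two fillings \emph{equivalent} if they have the same row sums and the same column sums.
Each equivalence class is finite.

\begin{lemma}\label{lem-unique}
In each equivalence class, the largest filling is the only one that avoids $\delta_2$, and the smallest
filling is the only one that avoids both $\iota_2$ and~$\fd$.
\end{lemma}
\begin{proof}
Given an occurrence of $\delta_2$ or $\iota_2$, subtract 1 from the entries at its two 1-cells and add 1
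at its other two cells. Given an occurrence of $\fd$, subtract 1 at its three 1-cells and add 1 at the
cells corresponding to $(1,2)$, $(2,1)$ and~$(3,3)$. Each move gives an equivalent filling, and the
first cell changed is the bottom-left cell of the occurrence. The new filling is therefore larger in
the case of $\delta_2$, and smaller in the other two cases. So the largest filling avoids $\delta_2$,
and the smallest avoids $\iota_2$ and~$\fd$.

It remains to show that if $\phi>\psi$ are equivalent, then $\psi$ contains $\delta_2$ and $\phi$
contains $\iota_2$ or~$\fd$. The difference $\Delta=\phi-\psi$ sums to zero in every row and column.
Let $u=(i,j)$ be the first cell where $\Delta\neq0$, so that $\Delta(u)>0$. Then $\Delta$ is negative at
some cell $(i',j)$ with $i'>i$, and also at some cell of column $i$ above~$u$. These two cells are
nonzero in $\psi$, and they form an occurrence of $\delta_2$ by Observation~\ref{obs-skew}.

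Since $\Delta(i',j)<0$, there is a cell $v=(i',y)$ with $y>j$ and $\Delta(v)>0$. Next, consider the sum
of $\Delta$ over all columns up to and including column $i$, which is zero. The rows below $j$
contribute nothing to it and row $j$ contributes $\Delta(u)>0$, so some row $j'>j$ contributes a
negative amount. This row has a cell weakly to the left of column $i$, so $(i,j')\in S$ by
Observation~\ref{obs-skew}. As the whole row sums to zero, it also has a cell $w=(x,j')$ with $x>i$ and
$\Delta(w)>0$.

The cells $u$, $v$ and $w$ are nonzero in~$\phi$. If $(i,y)\in S$, then $u$ and $v$ form an occurrence
of~$\iota_2$. If $(x,j)\in S$, then $u$ and $w$ do. If neither cell is in $S$, then $y>j'$ and $x>i'$,
because column $i$ and row $j$ are intervals. By Observation~\ref{obs-skew}, $S$ contains
$[i,i']\times[j,j']$ and $[i',x]\times[j',y]$. So the columns $i<i'<x$ and the rows $j<j'<y$ form an
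occurrence of $\ds$, in which $u$, $v$ and $w$ form~$\fd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
For a vector $r$ of row sums, let $\cA_r$ be the set of fillings of $S$ with row sums $r$ that avoid
$\delta_2$, and let $\cB_r$ be the set of those that avoid $\iota_2$ and~$\fd$. These sets are finite,
and $|\cA_r|=|\cB_r|$ by Lemma~\ref{lem-unique}. We must show that they contain equally many binary
fillings, which we do by induction on $\sum_j r_j$.

Whether a filling avoids one of our patterns depends only on its support. A non-binary member of
$\cA_r$ is therefore specified by three choices:
\begin{itemize}
\item the row-sum vector $d$ of its support, which satisfies $\sum_j d_j<\sum_j r_j$;
\item the support itself, which is any binary member of~$\cA_d$;
\item for each row $j$, the sequence of its nonzero entries, which is any sequence of $d_j$ positive
integers with sum~$r_j$.
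\end{itemize}
The same description applies to $\cB_r$, with $\cB_d$ in place of~$\cA_d$. By induction, $\cA_r$ and
$\cB_r$ have equally many non-binary members. Hence they have equally many binary members.
\end{proof}

The bijection can also be described recursively. Let $T\colon\cA_r\to\cB_r$ send the largest filling of
each class to the smallest. Let $E$ be the bijection between the non-binary members of $\cA_r$ and
$\cB_r$ that the induction provides. Starting from a binary member of $\cA_r$, apply $T$, and then keep
applying $T\circ E^{-1}$ until the filling is binary. Since the maps are injective and the sets are
finite, the process stops, and different starting points give different results.

\section{Conclusion}

The proof of Theorem~\ref{thm-one} uses $\ds$-freeness only through Lemma~\ref{lem-corner}, and it uses
tableaux only through Lemma~\ref{lem-flip}. The proof of Theorem~\ref{thm-two} uses nothing beyond
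Observation~\ref{obs-skew}. Its bijection is recursive, whereas the one in~\cite{JK} is a sequence of
explicit local changes. We do not claim that either of our bijections coincides with its counterpart
in~\cite{JK}.

\end{document}
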